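\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Nodal sets in quasiconvex Lipschitz domains]{A short proof of the nodal set estimate in quasiconvex Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B05, 35B60, 35P05, 35J15.}

\begin{abstract}
Zhu and Zhuge proved that the nodal set of a Dirichlet eigenfunction in a bounded quasiconvex Lipschitz domain has measure at most $C\lambda^\alpha$, with $\alpha=1/2$ for analytic coefficients. We give a short proof of their theorem. Its main step is a lemma valid in every Lipschitz domain, obtained by applying the maximum principle and the boundary Harnack principle to the solution and a positive comparison solution. Quasiconvexity is needed only for a three-ball inequality.
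\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Yau conjectured that the nodal set of a Laplace eigenfunction with eigenvalue $\lambda$ on a closed manifold has hypersurface measure comparable to $\sqrt\lambda$. Donnelly--Fefferman \cite{DF88} confirmed this for analytic metrics. For smooth metrics, Logunov \cite{L18} obtained the upper bound $C\lambda^\alpha$, and the recent preprint \cite{O26} presents an example in which $\alpha$ cannot be $1/2$.

For the Dirichlet problem there is a further difficulty, since the nodal set might accumulate at the boundary. Analytic boundaries were treated in \cite{DF90}. Logunov--Malinnikova--Nadirashvili--Nazarov \cite{LMNN21} proved the sharp upper bound for the Laplacian in Lipschitz domains with small constant, and Gallegos \cite{G23} studied variable coefficients in such domains. Zhu--Zhuge \cite{ZZ23} then reached the quasiconvex domains of \cite{JLW10}, which include all convex domains and all $C^1$ domains. Cai \cite{C24} applied their results to boundary unique continuation.

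The proofs in \cite{LMNN21,G23,ZZ23} rest on three statements about a solution near the boundary. Its doubling index is almost monotone. If the index is large, then it drops on some smaller boundary cube. If the index is bounded, then some smaller boundary cube contains no zeros. In \cite{ZZ23}, the second statement is proved with layer potentials and nontangential estimates. The third is proved by locating almost flat spots on convex graphs, perturbing from half-balls to convex domains, and perturbing again to quasiconvex domains. After each perturbation, elliptic measure is used to exclude zeros from a thin layer. The purpose of this paper is to replace all of these arguments by one short lemma.

\subsection{Assumptions and main results}

We consider the operator $-\nabla\cdot A\nabla$ in a domain $\Omega\subset\R^d$, and call its weak solutions $A$-harmonic. The real matrix $A$ is subject to the following \emph{standard assumptions}, for some $\Lambda\ge1$ and $\gamma\ge0$:
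\begin{itemize}
\item $A$ is symmetric and $\Lambda^{-1}I\le A\le\Lambda I$ in $\Omega$;
\item $|A(x)-A(y)|\le\gamma|x-y|$ for $x,y\in\Omega$.
\end{itemize}
As in \cite[Remark 6.2]{ZZ23}, to say that $A$ is real analytic means that it is so in a neighborhood of $\overline\Omega$.

The domain $\Omega$ is Lipschitz, with constants $L$ and $r_0$, if every $z\in\partial\Omega$ is the origin of an orthonormal coordinate system in which
\[
\Omega\cap B(0,r_0)=\{x_d>\phi(x')\}\cap B(0,r_0)
\]
for an $L$-Lipschitz function $\phi$ with $\phi(0)=0$. We call these \emph{graph coordinates} at $z$.

\begin{definition}
A Lipschitz domain is \emph{quasiconvex} if there is a nondecreasing function $\omega\ge0$ with $\omega(0+)=0$ such that, at each boundary point, graph coordinates can be chosen with $\phi(x')\ge-|x'|\,\omega(|x'|)$ for $|x'|<r_0$.
\end{definition}

We only use the following consequence, with $\nu_z=-e_d$ in these coordinates. For each $z\in\partial\Omega$ there is a unit vector $\nu_z$ such that
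\begin{equation}\label{qc}
(y-z)\cdot\nu_z\le|y-z|\,\omega(|y-z|)\quad\text{for all }y\in\overline\Omega\cap B(z,r_0).
\end{equation}

We write $Z(f)$ for the set of zeros of $f$ in the open domain under consideration. The result to be proved is \cite[Theorem 1.2]{ZZ23}.

\begin{theorem}[Zhu--Zhuge]\label{thm.main}
Suppose that $\Omega\subset\R^d$ is a bounded quasiconvex Lipschitz domain and that the standard assumptions hold. If $\varphi_\lambda\in H^1_0(\Omega)\setminus\{0\}$ solves $-\nabla\cdot A\nabla\varphi_\lambda=\lambda\varphi_\lambda$, then
\[
\cH^{d-1}(Z(\varphi_\lambda))\le C\lambda^\alpha,
\]
where $\alpha=\alpha(d)\ge1/2$ and $C=C(A,\Omega)$. For real analytic $A$ one can take $\alpha=1/2$.
\end{theorem}

Two ideas shorten the proof.

(1) On a flat boundary, a ball free of zeros is found in \cite{LMNN21} around a point where the normal derivative of the solution $u$ is largest. We replace the normal derivative by the quotient $u/h$, where $h$ is a positive solution vanishing on the boundary. This quotient is H\"older continuous up to any Lipschitz boundary, and the maximum principle shows that it cannot be small on a whole boundary patch. A point where it is large gives both the absence of zeros and the drop of the index (Lemma \ref{lem.key}). To our knowledge this step is new.

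(2) We measure growth by suprema over Euclidean balls whose radii have a large ratio $K$. Moving a center, or changing balls into ellipsoids, then causes a relative error $O(1/\log K)$. Thus a single three-ball inequality with unspecified constants (Proposition \ref{prop.three}) provides all the monotonicity we need.

The rest follows earlier work. The scheme of subdividing boundary cubes and gaining a fixed factor in each generation is that of \cite{LMNN21}, which builds on \cite{L18}. Moving the center inward to make the domain star-shaped is done in \cite{T23,LMNN21}, and for quasiconvex domains in \cite{ZZ23}. A large ratio of scales is used to absorb changes of center in \cite{L18,T23}, and also in \cite{G23,C24}. The frequency calculation goes back to \cite{GL86,KN98}; we use a weight as in \cite{K00,BG16} and a one-sided domain variation as in \cite{MP14}. Comparing the zero extension of $u$ with a solution in a full ball is the idea behind the Cauchy estimates in \cite{LMNN21,ZZ23}.

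No result of \cite{ZZ23} is used. Apart from classical elliptic theory, we quote only the interior nodal estimates of \cite{DF88,L18}, on which \cite{ZZ23} also relies.

Section \ref{sec.pre} lists the classical facts, and Section \ref{sec.mono} proves the three-ball inequality. Section \ref{sec.key} contains the main lemma and its consequence for boundary cubes. Theorem \ref{thm.main} is deduced in Section \ref{sec.nodal}. The frequency calculation is given in Appendix \ref{app}.

\section{Solutions in Lipschitz domains}\label{sec.pre}

Until Section \ref{sec.eigen} we work in the following setting. The domain $D\subset\R^n$ is Lipschitz, possibly unbounded, and satisfies \eqref{qc}. The matrix $A$ satisfies the standard assumptions in $D$. The function $u\in H^1_{\rm loc}(\R^n)$ is $A$-harmonic in $D$, vanishes outside $D$, and is not identically zero. Eventually $D$ will be $\Omega\times\R$.

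Extend $A$ to $\R^n$ entry by entry, and then project onto the convex set of symmetric matrices between $\Lambda^{-1}I$ and $\Lambda I$. The standard assumptions now hold in $\R^n$, with a larger $\gamma$. Decreasing $r_0$, we assume $r_0\le1$ and $\gamma r_0\le1$. Unless stated otherwise, the constants $C,c>0$ and those in $O(\cdot)$ depend only on $n,\Lambda,L$. We set
\[
\delta(x)=\operatorname{dist}(x,\partial D),\qquad \Gamma=16\sqrt n\,(1+L)^2.
\]
A ball of radius $r\le r_0$ centered in $\overline D$ contains a ball of radius $cr$ lying in $D$. If it is centered on $\partial D$, it also contains one lying outside $D$.

We use three classical facts.

\smallskip
\textbf{Fact 1} (\cite[Chapter 8]{GT}). The function $u$ is continuous, $|u|$ is a subsolution in $\R^n$, and $\sup_Bu^2\le C|B|^{-1}\int_{2B}u^2$ for every ball $B$. Also, let $f\in H^1(B)$ be continuous, $A$-harmonic in $D\cap B$ and zero outside $D$. If $f\ge0$ near $\partial D\cap B$, then $f$ is a subsolution in $B$. Indeed, near $\partial D$ it is the limit of the subsolutions $(f-t)_+$ as $t\downarrow0$.

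\smallskip
\textbf{Fact 2} (interior propagation of smallness, \cite{GL86,ARRV09}). Let $B$ have radius $r\le r_0$, and let $B'\subset B$ have radius at least $ar$. If $U$ is $A$-harmonic in $2B$, then
\[
\sup_B|U|\le C\big(\sup_{B'}|U|\big)^\tau\big(\sup_{2B}|U|\big)^{1-\tau},
\]
where $C$ and $\tau\in(0,1)$ depend only on $n,\Lambda,a$. In particular, $u$ does not vanish identically on any nonempty open subset of $D$.

\smallskip
\textbf{Fact 3} (boundary Harnack principle, \cite{CFMS81,JK82}; see also \cite{DS20}). Let $z\in\partial D$ and $\Gamma r\le r_0$. There is an $A$-harmonic function $h$ in $D\cap B(z,r)$, vanishing continuously on $\partial D\cap B(z,r)$, such that
\begin{equation}\label{h}
c\,(\delta(x)/r)^{1/\kappa}\le h(x)\le C\quad\text{in }D\cap B(z,r).
\end{equation}
Moreover, $v=u/h$ extends continuously to $\overline D\cap B(z,r)$, and
\begin{equation}\label{holder}
|v(x)-v(y)|\le C\Big(\frac{|x-y|}r\Big)^\kappa\sup_{B(z,\Gamma r)}|u|
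\end{equation}
for $x\in\overline D\cap B(z,r)$ and $y\in\partial D\cap B(z,r)$. Here $\kappa=\kappa(n,\Lambda,L)\in(0,1)$.

\smallskip
We recall how Fact 3 follows from the usual form of the principle. In graph coordinates at $z$, let $\cC_a=\{|x'|<a,\ 0<x_n-\phi(x')<a\}$. The principle says that two positive solutions in $\cC_{2a}$, which vanish on the graph and equal $1$ at $ae_n$, are bounded and comparable in $\cC_a$; see \cite[Theorem 1.1 and Section 2]{DS20}. Take $a=(1+L)r$, so that $D\cap B(z,r)\subset\cC_a$ and $\cC_{8a}\subset B(z,\Gamma r)$. Let $h$ be the solution in $\cC_{8a}$ with boundary values proportional to $x_n-\phi(x')$ and with $h(ae_n)=1$. The lower bound in \eqref{h} comes from a Harnack chain. Comparing $h$ with the solution having boundary values $|u|$ gives $|v|\le C\sup_{B(z,\Gamma r)}|u|$ in $\cC_{4a}$. Comparing $h$ with $(\sup v-v)h$ and $(v-\inf v)h$ in dyadic cylinders around $y$ shows that the oscillation of $v$ decays geometrically, which is \eqref{holder}.

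\section{Almost monotonicity of growth}\label{sec.mono}

This is the only section in which quasiconvexity is used.

\subsection{Frequency function}

Place the origin at a point of $D$ and define
\[
\rho(x)=\big(A(0)^{-1}x\cdot x\big)^{1/2},\qquad
\mu=A\nabla\rho\cdot\nabla\rho,\qquad
X=\frac{\rho A\nabla\rho}{\mu}=\frac{A(x)A(0)^{-1}x}{\mu}.
\]
Then $\Lambda^{-1/2}|x|\le\rho\le\Lambda^{1/2}|x|$, $c\le\mu\le C$ and $X\cdot\nabla\rho=\rho$. Since $\mu=1+(A-A(0))\nabla\rho\cdot\nabla\rho$, we have $|\nabla\mu|\le C\gamma$. Hence, for $|x|\le r_0$,
\begin{equation}\label{X}
\begin{aligned}
\mu&=1+O(\gamma|x|), &\qquad X&=x+O(\gamma|x|^2),\\
\nabla X&=I+O(\gamma|x|), & \nabla\cdot(\mu X)&=n+O(\gamma|x|).
\end{aligned}
\end{equation}

The next lemma says that $D$ is star-shaped with respect to $X$ if the origin is not too close to the boundary.

\begin{lemma}\label{lem.star}
There is $C_*=C_*(n,\Lambda)$ with the following property. Suppose that
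\begin{equation}\label{star}
B(0,\sigma)\subset D,\qquad 0<\sigma\le R\le r_0/4,\qquad C_*\big(\omega(3R)+\gamma R\big)\le\sigma/R.
\end{equation}
Then there is $t_0>0$ such that $x+tX(x)\notin D$ whenever $x\in B(0,R)\setminus D$ and $0\le t\le t_0$.
\end{lemma}

\begin{proof}
Suppose that $y=x+tX(x)\in D$ with $t$ small. The segment $[x,y)$ contains a point $z\in\partial D$, and $|z|\le2R$. As $y-z$ is a positive multiple of $X(x)$, \eqref{qc} gives $X(x)\cdot\nu_z\le CR\,\omega(3R)$. Applying \eqref{qc} to the point $\sigma\nu_z\in\overline D$ gives $\sigma\le z\cdot\nu_z+3R\,\omega(3R)$. Finally, $|z-X(x)|\le CR(\gamma R+t)$ by \eqref{X}. Therefore
\[
\sigma\le CR\big(\omega(3R)+\gamma R+t\big),
\]
which is false if $C_*=2C$ and $t<\sigma/(2CR)$.
\end{proof}

With the weight $w=(1-\rho^2/r^2)_+$, define
\[
H(r)=\int\mu u^2w,\qquad
P(r)=\frac{r^2}4\int(A\nabla u\cdot\nabla u)\,w^2,\qquad
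\cN(r)=\frac{P(r)}{H(r)}.
\]
Note that $H>0$ by Fact 2.

\begin{proposition}\label{prop.freq}
Assume \eqref{star}. On the interval $0<r\le R/\sqrt\Lambda$, the function $e^{C\gamma r}\cN(r)$ is nondecreasing, and $\Psi(r)=\frac12\log(r^{-n}H(r))$ satisfies $r\Psi'(r)=\cN(r)+O(\gamma r)$.
\end{proposition}

The proof is in Appendix \ref{app}. It requires no boundary regularity of $\nabla u$.

\subsection{Three-ball inequality}

For balls $B\subset B'$ which meet $D$ and have radii $r$ and $r'$, put
\[
[B':B]=\log\frac{r'\sup_{B'}|u|}{r\sup_B|u|}.
\]
Clearly $[B':B]\ge\log(r'/r)\ge0$ and $[B'':B]=[B'':B']+[B':B]$.

\begin{proposition}\label{prop.three}
There is $C_0=C_0(n,\Lambda,L)\ge1$ such that for each $\Theta>1$ one can find $R_\Theta\in(0,r_0/2]$, independent of $u$, with the following property. Let $B_1\subset B_2\subset\frac12B_3$ be balls of radii $r_1,r_2,r_3$, with $B_1$ centered in $\overline D$. If $r_3\le\min\{R_\Theta,\Theta r_1\}$ and $\log(r_3/r_2)>C_0$, then
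\begin{equation}\label{three}
\frac{[B_2:B_1]}{\log(r_2/r_1)+C_0}\le\frac{[B_3:B_1]}{\log(r_3/r_1)}\le\frac{[B_3:B_2]}{\log(r_3/r_2)-C_0}.
\end{equation}
\end{proposition}

It is essential that $C_0$ does not depend on $\Theta$.

\begin{proof}
Choose the origin so that $B(0,\sigma)\subset B_1\cap D$ with $\sigma=cr_1$, and let $R=r_3/2$. Then $B_2\subset B(0,2r_2)$ and $B(0,R)\subset B_3$. Since $\sigma/R\ge c/\Theta$ and $\omega(0+)=0$, condition \eqref{star} holds if $R_\Theta$ is small. Let
\[
a_1=\sigma/\sqrt\Lambda,\qquad a_2=8\sqrt\Lambda\,r_2,\qquad a_3=R/\sqrt\Lambda .
\]
Then $a_1<a_2<a_3$, provided $C_0\ge\log(16\Lambda)$. For $i=1,3$, the weight $w$ with $r=a_i$ vanishes outside $B_i$. For $r=a_2$ it is at least $3/4$ on $B(0,4r_2)$. Writing $M_i=\log\sup_{B_i}|u|$ and using Fact 1, we get
\[
\Psi(a_1)\le M_1+C,\qquad M_2\le\Psi(a_2)+C,\qquad\Psi(a_3)\le M_3+C.
\]
Let $m=e^{C\gamma a_2}\cN(a_2)\ge0$, with $C$ as in Proposition \ref{prop.freq}. Then $\cN\le m$ on $[a_1,a_2]$ and $\cN(r)\ge m(1-C\gamma r)$ on $[a_2,a_3]$. Integrating $\Psi'$ over these intervals, and recalling that $\gamma r_0\le1$, we obtain
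\[
M_2-M_1\le m\Big(\log\frac{r_2}{r_1}+C\Big)+C,\qquad
M_3-M_2\ge m\Big(\log\frac{r_3}{r_2}-C\Big)-C.
\]
So, for $C_0$ large, the first fraction in \eqref{three} is at most $m+1$ and the last is at least $m+1$. The middle fraction is obtained by adding their numerators and their denominators, and hence lies between them.
\end{proof}

\section{Absence of nodal points and drop of the index}\label{sec.key}

\subsection{The main lemma}

The following lemma holds in any Lipschitz domain.

\begin{lemma}\label{lem.key}
There is $C_1=C_1(n,\Lambda,L)\ge1$ such that the following holds. Let $z\in\partial D$ and $\Gamma r\le r_0$, and set $B=B(z,\Gamma r)$ and $N=[B:B(z,r/8)]$. Then there is $y\in\partial D$ with $|y-z|\le r/4$ such that
\begin{enumerate}
\item[(i)] $Z(u)\cap B(y,e^{-C_1N}r)=\varnothing$;
\item[(ii)] $[B:B(y,sr)]\le C_1\big(N+\log(1/s)\big)$ for all $0<s\le1$.
\end{enumerate}
\end{lemma}

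\begin{proof}
Rescale so that $z=0$, $r=1$ and $\sup_B|u|=1$, and write $B_a=B(0,a)$. Then $N\ge1$ and $\sup_{B_{1/8}}|u|\ge e^{-N}$. Take $h$ and $v=u/h$ from Fact 3, and extend $h$ by zero. Let $\e$ be the maximum of $|v|$ on $\partial D\cap\overline{B_{1/4}}$, and let $y$ be a point where it is attained.

Let $U$ be the $A$-harmonic function in the full ball $B_{1/4}$ which equals $u$ on $\partial B_{1/4}$. Then $|U|\le1$. For $\e'>\e$, the functions $\e'h\pm u$ are nonnegative near $\partial D\cap\overline{B_{1/4}}$. By Fact 1 they are subsolutions in $B_{1/4}$, and therefore so are $\e'h\pm(u-U)$. The latter equal $\e'h\le C\e'$ on $\partial B_{1/4}$. Since $h\ge0$, the maximum principle gives, as $\e'\downarrow\e$,
\[
|u-U|\le C\e\quad\text{in }B_{1/4}.
\]
Now $u=0$ on a ball of radius $c$ contained in $B_{1/8}\setminus D$, so $|U|\le C\e$ on that ball. By Fact 2,
\[
e^{-N}\le\sup_{B_{1/8}}|u|\le C\e+\sup_{B_{1/8}}|U|\le C(\e+\e^\tau).
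\]
Hence $\e\ge e^{-CN}$.

By \eqref{holder}, there is a radius $b=e^{-CN}\le1/2$ such that $|v|\ge\e/2$ in $D\cap B(y,b)$. Together with \eqref{h}, this gives
\[
|u(x)|\ge c\,\e\,\delta(x)^{1/\kappa}\quad\text{for }x\in D\cap B(y,b),
\]
and (i) follows. For $0<s\le1$, the set $D\cap B(y,sb)$ contains a point with $\delta\ge csb$. Thus $\sup_{B(y,s)}|u|\ge c\,\e\,(sb)^{1/\kappa}$, which proves (ii).
\end{proof}

\subsection{Domain decomposition}\label{sec.dec}

Fix graph coordinates at a point of $\partial D$. Let $K\ge8\Gamma$ be an integer with $\log K\ge2C_0$. Put $\Theta=\Gamma K^3$ and
\[
\ell_0=\frac{R_\Theta}{K\Gamma},\qquad Q_0=[-\ell_0/2,\ell_0/2)^{n-1}.
\]
Divide $Q_0$ into $K^{n-1}$ equal half-open cubes, called its children, and repeat. Let $\mathcal D_j$ be the family of cubes of generation $j\ge0$. For such a cube $Q$, with center $\xi_Q$ and side $\ell=\ell(Q)$, set
\[
z_Q=(\xi_Q,\phi(\xi_Q)),\qquad B_Q=B(z_Q,\Gamma\ell).
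\]
By the choice of $\Gamma$,
\begin{equation}\label{graph}
|(\xi,\phi(\xi))-(\zeta,\phi(\zeta))|\le\frac\Gamma{16}|\xi-\zeta|_\infty .
\end{equation}
In particular, $B_q\subset\frac12B_Q$ for every child $q$ of $Q$. Let $\widehat B_Q$ be the ball of the parent of $Q$, with $\widehat B_{Q_0}=KB_{Q_0}$. All these balls lie in $B(0,r_0)$. We define the \emph{index} of $Q$ by
\[
N(Q)=\frac{[\widehat B_Q:B_Q]}{\log K}\ge1.
\]

Let $B\subset B_Q$ be any ball centered in $\overline D$ with radius $r\ge\ell/K^2$. Proposition \ref{prop.three}, applied to $B,B_Q,\widehat B_Q$, gives
\begin{equation}\label{basic}
[B_Q:B]\le\frac{\log K}{\log K-C_0}\Big(\log\frac{\Gamma\ell}r+C_0\Big)N(Q).
\end{equation}
Taking $B=B_q$, we see that every child $q$ of $Q$ satisfies
\begin{equation}\label{mono}
N(q)\le\frac{\log K+C_0}{\log K-C_0}\,N(Q).
\end{equation}

\subsection{Good children}

Call a child $q$ of $Q$ \emph{good} if $Z(u)\cap B_q=\varnothing$ or $N(q)\le\frac12N(Q)$. The proportion of good children is bounded below independently of $K$.

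\begin{lemma}\label{lem.good}
There are $\eta\in(0,1)$ and $K_0$, depending only on $n,\Lambda,L$, such that for $K\ge K_0$ every cube $Q$ has at least $\eta K^{n-1}$ good children.
\end{lemma}

\begin{proof}
Let $\ell=\ell(Q)$ and define
\[
C_2=2C_1\big(\log(8\Gamma)+C_0\big),\qquad s=e^{-8C_2^2},\qquad K_0=2\Gamma/s .
\]
By \eqref{basic}, $C_1[B_Q:B(z_Q,\ell/8)]\le C_2N(Q)$. Apply Lemma \ref{lem.key} with $z=z_Q$ and $r=\ell$. Let $y$ be the resulting point, and let $B'=B(y,s\ell)\subset\frac12B_Q$.

We claim that a child $q$ is good whenever $B_q\subset B'$. If $N(Q)\le8C_2$, then $s\le e^{-C_2N(Q)}$, and $B'$ does not meet $Z(u)$ by Lemma \ref{lem.key}(i). If $N(Q)>8C_2$, we use the second inequality of \eqref{three} for $B_q,B',B_Q$, followed by Lemma \ref{lem.key}(ii):
\[
N(q)\le\frac{[B_Q:B']}{\log(\Gamma/s)-C_0}\le\frac{C_2\big(N(Q)+8C_2^2\big)}{4C_2^2}\le\frac{N(Q)}4+2C_2\le\frac{N(Q)}2 .
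\]
This proves the claim.

Write $y=(y',\phi(y'))$. Since $|y'-\xi_Q|\le\ell/4$, the cube $\{|\xi-y'|_\infty\le s\ell/\Gamma\}$ lies in $Q$. If a child $q$ meets this cube, then $|z_q-y|\le s\ell/8$ by \eqref{graph}. The radius of $B_q$ is $\Gamma\ell/K\le s\ell/2$, so $B_q\subset B'$. Comparing volumes proves the lemma with $\eta=(s/\Gamma)^{n-1}$.
\end{proof}

\section{Estimate of nodal sets}\label{sec.nodal}

\subsection{\texorpdfstring{$A$}{A}-harmonic functions}

We quote the interior estimate in the following form.

\begin{lemma}[Logunov; Donnelly--Fefferman]\label{lem.int}
There are $\beta=\beta(n)\ge1$ and $C=C(n,\Lambda)$ such that
\[
\cH^{n-1}(Z(u)\cap B)\le C\,[4B:B]^\beta\,r^{n-1}
\]
for every ball $B$ of radius $r\le r_0$ with $4B\subset D$. If $|\partial^kA|\le M^{1+|k|}k!$ in $D$ for all multi-indices $k$, then one can take $\beta=1$, with $C$ depending also on $M$.
\end{lemma}

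The first assertion is \cite[Theorem 6.1]{L18}. It is written there for smooth metrics; for Lipschitz coefficients see \cite{GR19,LM20}. The second comes from \cite[Proposition 6.7]{DF88} and the holomorphic extension of solutions; see also \cite{L91}. These sources use other dilation factors and other variants of the doubling index. The form above follows by covering $B$ with smaller balls and using Fact 2 and the interior doubling inequality.

With $\beta$ as in Lemma \ref{lem.int}, we now fix $K\ge K_0$ so large that
\begin{equation}\label{K}
\Big(\frac{\log K+C_0}{\log K-C_0}\Big)^\beta\le1+\frac\eta4 .
\end{equation}
This determines $\ell_0$ and $Q_0$ in Section \ref{sec.dec}, independently of $u$.

\begin{theorem}\label{thm.Q}
Let $T=\{x:x'\in Q_0,\ 0<x_n-\phi(x')<\ell_0\}$. Then
\[
\cH^{n-1}(Z(u)\cap T)\le C\,N(Q_0)^\beta\,\ell_0^{\,n-1},
\]
where $C$ depends only on $n,\Lambda,L$, and also on $M$ in the analytic case.
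\end{theorem}

\begin{proof}
Put $W(Q)=N(Q)^\beta$ if $B_Q$ meets $Z(u)$, and $W(Q)=0$ otherwise. By \eqref{mono}, \eqref{K} and the inclusion $B_q\subset B_Q$, every child $q$ of $Q$ has $W(q)\le(1+\eta/4)W(Q)$. A good child has $W(q)\le\frac12W(Q)$. By Lemma \ref{lem.good}, the average of $W$ over the children of $Q$ is at most
\[
\Big((1-\eta)\Big(1+\frac\eta4\Big)+\frac\eta2\Big)W(Q)\le\Big(1-\frac\eta4\Big)W(Q).
\]
Consequently,
\begin{equation}\label{decay}
\sum_{Q\in\mathcal D_j}W(Q)\,\ell(Q)^{n-1}\le\Big(1-\frac\eta4\Big)^jN(Q_0)^\beta\,\ell_0^{\,n-1}.
\end{equation}

The set $T$ is the union, over the cubes of all generations, of the layers
\[
T_Q=\{x:x'\in Q,\ \ell(Q)/K\le x_n-\phi(x')<\ell(Q)\}\subset\tfrac12B_Q .
\]
Cover $T_Q$ by $C(n,L,K)$ balls $B$ of radius $\ell(Q)/K^2$ centered in $T_Q$. Since $K\ge8\Gamma$, each of them satisfies $4B\subset D\cap B_Q$. By \eqref{basic}, $[4B:B]\le[B_Q:B]\le C N(Q)$. Lemma \ref{lem.int} now yields
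\[
\cH^{n-1}(Z(u)\cap T_Q)\le C\,W(Q)\,\ell(Q)^{n-1};
\]
if $W(Q)=0$, the set on the left is empty. Summing over $Q$ and using \eqref{decay} completes the proof.
\end{proof}

\subsection{Dirichlet eigenfunctions}\label{sec.eigen}

Extend $\varphi_\lambda$ by zero, and set
\[
n=d+1,\qquad D=\Omega\times\R,\qquad u(x,t)=e^{\sqrt\lambda\,t}\varphi_\lambda(x).
\]
Then $u$ is harmonic in $D$ for the matrix $\operatorname{diag}(A(x),1)$, which satisfies the standard assumptions. If $A$ is analytic near the compact set $\overline\Omega$, this matrix also satisfies the derivative bounds in Lemma \ref{lem.int}. The domain $D$ is Lipschitz with the same constants, and it satisfies \eqref{qc} with the vectors $(\nu_z,0)$. So all the preceding results apply. We normalize $\max|\varphi_\lambda|=1$, and note that $\lambda$ is bounded below by the first eigenvalue $\lambda_1>0$.

\begin{lemma}\label{lem.lambda}
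Let $B\subset B'$ be balls of radii $r\le r'\le1$, with $B$ centered in $\overline\Omega\times[0,1]$. Then $[B':B]\le C\sqrt\lambda$, where $C=C(r,A,\Omega)$.
\end{lemma}

\begin{proof}
We have $|u|\le e^{3\sqrt\lambda}$ in $B'$, and $|u|$ is nondecreasing in $t$. So it is enough to show that
\[
f(x):=-\log\sup_{B((x,0),r)}|u|\le C\sqrt\lambda\quad\text{for all }x\in\overline\Omega .
\]
In doing so we may decrease $r$. Take $\Theta=4e^{2C_0}$ and assume $\Theta r\le R_\Theta$. Apply \eqref{three} to the balls with center $(x,0)$ and radii $r,2r,\Theta r$. The two outer denominators are equal, so $[B_2:B_1]\le[B_3:B_2]$. We have $|u|\le e^{\sqrt\lambda}$ in $B_3$, and $B_2\supset B((y,0),r)$ when $|x-y|\le r$. Therefore
\[
f(x)\le2f(y)+\sqrt\lambda+C\quad\text{for }x,y\in\overline\Omega\text{ with }|x-y|\le r .
\]
At a maximum point of $|\varphi_\lambda|$ we have $f\le0$. Since $\overline\Omega$ is compact and connected, every point of it can be reached from there in at most $C(r,\Omega)$ steps of length at most $r$. The bound follows.
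\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Each point of $\partial\Omega\times[0,1]$ has a neighborhood whose intersection with $D$ lies in a set $T$ as in Theorem \ref{thm.Q}. Each point of $\Omega\times[0,1]$ is the center of a ball $B$ of radius at most $r_0/4$ with $4B\subset D$. Finitely many of these neighborhoods and balls, chosen independently of $\varphi_\lambda$, cover $\overline\Omega\times[0,1]$. By Lemma \ref{lem.lambda}, the corresponding numbers $N(Q_0)$ and $[4B:B]$ are at most $C\sqrt\lambda$. Since $Z(u)=Z(\varphi_\lambda)\times\R$, Theorem \ref{thm.Q} and Lemma \ref{lem.int} give
\[
\cH^{d-1}(Z(\varphi_\lambda))\le C\,\cH^d\big(Z(\varphi_\lambda)\times[0,1]\big)\le C\lambda^{\beta/2}.
\]
The first step is Eilenberg's inequality \cite[2.10.25]{F69}. The theorem follows with $\alpha=\beta(d+1)/2$ in general, and with $\alpha=1/2$ in the analytic case.
\end{proof}

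\begin{remark}
The condition $\omega(0+)=0$ served only to verify \eqref{star} for two values of $\Theta$, both depending only on $d,\Lambda,L$. Hence the same proof works when \eqref{qc} holds with $\omega$ equal to a sufficiently small constant $\omega_0(d,\Lambda,L)>0$. This includes the Lipschitz domains with small constant of \cite{LMNN21,G23}: take $L=1$, and let $\omega$ be the actual slope of the graphs.
\end{remark}

\appendix

\section{Proof of Proposition \ref{prop.freq}}\label{app}

Fix $0<r\le R/\sqrt\Lambda$, so that $w$ vanishes outside $B(0,R)$. Write
\[
e=A\nabla u\cdot\nabla u,\qquad Xu=X\cdot\nabla u,\qquad S=\int\mu(Xu)^2w .
\]
The definitions of $X$ and $w$ give
\begin{equation}\label{w}
r\,\partial_rw=-X\cdot\nabla w,\qquad A\nabla(w^2)=-4r^{-2}\mu wX .
\end{equation}
Testing the equation with $uw^2\in H^1_0(D)$, we obtain $P=\int\mu u(Xu)w$. In particular $P^2\le HS$. By \eqref{w}, an integration by parts and \eqref{X},
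\begin{equation}\label{H}
rH'=\int w\,\nabla\cdot(u^2\mu X)=2P+(n+O(\gamma r))H .
\end{equation}
This is the asserted formula for $\Psi'$.

To estimate $P'$, we vary the domain. For small $t>0$, the map $\Phi_t(x)=x+tw^2X$ is a bi-Lipschitz homeomorphism of $\R^n$, equal to the identity outside $B(0,R)$. By Lemma \ref{lem.star}, the function $u_t=u\circ\Phi_t$ vanishes outside $D$. So $u_t-u$ is an admissible test function, and
\begin{equation}\label{min}
\int_{B(0,R)}A\nabla u_t\cdot\nabla u_t\ge\int_{B(0,R)}e .
\end{equation}
Let $y=\Phi_t(x)$ and $\xi=\nabla u(y)$. With $X$ and $w$ evaluated at $x$, \eqref{X} gives, almost everywhere,
\begin{align*}
\nabla u_t(x)&=\xi+t\big((X\cdot\xi)\nabla(w^2)+w^2\xi+O(\gamma rw^2|\xi|)\big),\\
\det\nabla\Phi_t(x)&=1+t\big(X\cdot\nabla(w^2)+nw^2+O(\gamma rw^2)\big)+O(t^2),\\
A(x)&=A(y)+O(t\gamma rw^2).
\end{align*}
Change variables from $x$ to $y$ on the left of \eqref{min}, subtract the right side, divide by $t$, and let $t\downarrow0$. Since $X$, $w$ and $\nabla(w^2)$ are continuous, we get
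\[
0\le\int\Big(2(Xu)\,A\nabla u\cdot\nabla(w^2)-e\,X\cdot\nabla(w^2)+(2-n+C\gamma r)\,ew^2\Big).
\]
By \eqref{w}, the three terms integrate to $-8r^{-2}S$, $4r^{-2}(rP'-2P)$ and $4r^{-2}(2-n+C\gamma r)P$, respectively. Hence
\begin{equation}\label{P}
rP'\ge2S+(n-C\gamma r)P .
\end{equation}
Combining \eqref{H}, \eqref{P} and $P^2\le HS$, we conclude that
\[
r\cN'\ge\frac{2(HS-P^2)}{H^2}-C\gamma r\cN\ge-C\gamma r\cN .
\]
Thus $e^{C\gamma r}\cN(r)$ is nondecreasing. \qed

\end{document}
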